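\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof That a Boolean Function of Degree $d$\\ Has Fewer Than $3\cdot 2^d$ Relevant Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chiarelli, Hatami and Saks that a Boolean function of real degree at most $d$ depends on at most $C\cdot 2^d$ variables. Earlier proofs go through block sensitivity and Markov's inequality from approximation theory. We replace that part of the argument by Parseval's identity, applied to second derivatives.

The proof gives $C=\sqrt{33}/2<2.873$. This improves both the original constant $6.614$ and the constant $4.394$ of Wellens [Discrete Analysis (2022)].
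\end{abstract}

\section{Introduction}

Every function $f:\{-1,1\}^n\to\mathbb{R}$ is given by a unique multilinear polynomial $\sum_{S\subseteq[n]}a_S\prod_{i\in S}x_i$, whose degree is denoted $\deg(f)$. We call $f$ \emph{Boolean} if its values lie in $\{-1,1\}$. A variable is \emph{relevant} if it occurs in the polynomial, and $R(f)$ counts the relevant variables. (Encoding bits by $0,1$ instead changes neither $\deg(f)$ nor $R(f)$.) All expectations below are uniform. The only outside fact we use is Parseval's identity $\E[f^2]=\sum_S a_S^2$, which holds because the monomials are orthonormal; see \cite{OD14} for background.

Nisan and Szegedy \cite{NS94} showed that $R(f)\le d\,2^{d-1}$ for Boolean $f$ of degree $d$. Let $C^*$ be the supremum of $R(f)2^{-\deg(f)}$ over all Boolean functions. Chiarelli, Hatami and Saks \cite{CHS20} proved that $C^*$ is finite, with $C^*\le 6.614$, and Wellens \cite{W19,W22} refined their method to get $C^*\le 4.394$. We give a simpler proof, which also yields a smaller constant.

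\begin{theorem}\label{thm:main}
Every Boolean function $f$ of degree at most $d$ satisfies $R(f)\le \frac{\sqrt{33}}{2}\cdot 2^d$. In particular, $C^*<2.873$.
\end{theorem}

The partial derivative of a multilinear polynomial $f$ is
\[
\partial_i f=\tfrac12\bigl(f|_{x_i=1}-f|_{x_i=-1}\bigr).
\]
It is nonzero exactly when $x_i$ is relevant, and its values lie in $\{-1,0,1\}$ when $f$ is Boolean.

We use two parameters from \cite{CHS20}, the first rescaled by a factor of $2$. Put $w(g)=2^{-\deg(g)}$ for a nonzero multilinear polynomial $g$, and $w(0)=0$. The \emph{weight} of $f$ is
\[
W(f)=\sum_{i=1}^n w(\partial_i f),
\]
and $W_d$ is the supremum of $W(f)$ over Boolean functions of degree at most $d$. For such a function each relevant variable contributes at least $2^{1-d}$ to the weight, so
\begin{equation}\label{eq:R}
R(f)\le 2^{d-1}W_d .
\end{equation}
Next, call $S$ a \emph{maxonomial} of $f$ if $|S|=\deg(f)$ and $a_S\ne0$. For nonconstant $f$, let $h(f)$ be the least size of a set that meets every maxonomial.

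The proof has two steps. The first is the recursion of \cite{CHS20}, which we reprove in Section~\ref{sec:rec}.

\begin{lemma}\label{lem:rec}
If $f$ is Boolean of degree $d\ge1$, then $W(f)- W_{d-1}\le 2^{1-d}h(f)$.
\end{lemma}

The second is the new ingredient, and is proved in Section~\ref{sec:hit}. It says that a function of large weight has a small hitting set.

\begin{lemma}\label{lem:hit}
If $f$ is Boolean of degree $d\ge2$, then $h(f)\,W(f)\le 2d(d-1)$.
\end{lemma}

To combine them, let $d\ge2$ and suppose that $W_{d-1}$ is finite. Since $u^2-v^2\le 2u(u-v)$ for all reals $u,v$, a Boolean function $f$ of degree $d$ has
\[
W(f)^2-W_{d-1}^2\;\le\; 2W(f)\bigl(W(f)-W_{d-1}\bigr)\;\le\; 2^{2-d}h(f)W(f)\;\le\; 8d(d-1)2^{-d}.
\]
Functions of smaller degree have weight at most $W_{d-1}$, so
\begin{equation}\label{eq:step}
W_d^2\le W_{d-1}^2+8d(d-1)2^{-d}.
\end{equation}
These increments are summable. Adding them up, as we do in Section~\ref{sec:bounds}, gives Theorem~\ref{thm:main}.

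Where we use Lemma~\ref{lem:hit}, the proofs in \cite{CHS20,W19,W22} relate maxonomials to block sensitivity and then invoke the bound $\mathrm{bs}(f)=O(\deg(f)^2)$ of \cite{NS94}. So does the recent extension to larger alphabets \cite{V26}. That bound rests in turn on symmetrization and on Markov's inequality for the derivative of a polynomial. To reach their constants, \cite{CHS20} adds an argument by iterated composition, \cite{W19,W22} add computer calculations, and all three treat small degrees separately using the Nisan--Szegedy bound. None of these steps is needed here.

\section{Proof of Lemma~\ref{lem:rec}}\label{sec:rec}

For $J\subseteq[n]$ and $\alpha\in\{-1,1\}^J$, let $g_\alpha$ be the function obtained from $g$ by setting the variables in $J$ to $\alpha$. For first derivatives, the following claim is from \cite{CHS20} and its last assertion is from \cite{NS94}. We prove the two together, as Wellens does \cite[Section~3.2]{W22}.

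\begin{claim}\label{claim:avg}
For every multilinear polynomial $g$ and every $J\subseteq[n]$,
\[
w(g)\le \E_{\alpha\in\{-1,1\}^J}\bigl[w(g_\alpha)\bigr].
\]
In particular, $w(g)\le\Pr_x[g(x)\ne0]$.
\end{claim}

\begin{proof}
Variables can be fixed one at a time, so we may assume that $J=\{j\}$, and also that $g\neq0$. If both restrictions are nonzero, then each has $w(g_\alpha)\ge w(g)$, because restricting cannot raise the degree. Otherwise $g=\frac12(1\pm x_j)g'$, where $g'$ is the nonzero restriction. Then $w(g')=2w(g)$, and the average equals $w(g)$.

For the last assertion take $J=[n]$, and note that $w(c)=1$ for every constant $c\ne 0$.
\end{proof}

Now let $f$ be Boolean of degree $d\ge 1$, and let $H$ be a set of size $h(f)$ that meets every maxonomial. By minimality each $i\in H$ lies in a maxonomial, so $w(\partial_i f)=2^{1-d}$. For every $\alpha\in\{-1,1\}^H$, the Boolean function $f_\alpha$ has degree at most $d-1$, and $(\partial_i f)_\alpha=\partial_i(f_\alpha)$ for $i\notin H$. Applying Claim~\ref{claim:avg} to these derivatives proves the lemma:
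\[
W(f)-2^{1-d}h(f)=\sum_{i\notin H}w(\partial_i f)\le \E_\alpha\bigl[W(f_\alpha)\bigr]\le W_{d-1}.
\]

\section{Bounds on $C^*$}\label{sec:bounds}

If $f=a_0+\sum_{i\ge1} a_ix_i$ is Boolean, then $a_i=\partial_i f\in\{-1,0,1\}$ for $i\ge1$, so $W(f)=\sum_{i\ge1}a_i^2\le1$ by Parseval's identity. Hence $W_1\le1$. By \eqref{eq:step} and induction, every $W_d$ is finite and
\[
W_d^2\le 1+8\sum_{k\ge2}k(k-1)2^{-k}=33,
\]
where we used $\sum_k k(k-1)z^k=2z^2/(1-z)^3$ at $z=1/2$. Together with \eqref{eq:R}, this gives Theorem~\ref{thm:main}.

In the other direction, \cite{CHS20} constructs Boolean functions of degree $d$ with $3\cdot2^{d-1}-2$ relevant variables, and reports a similar construction by Shinkar and Tal. Thus $C^*$ is now known to within a factor smaller than $2$:
\[
3/2\le C^*\le \sqrt{33}/2 .
\]

\section{Proof of Lemma~\ref{lem:hit}}\label{sec:hit}

Let $f$ be Boolean of degree $d\ge2$, with coefficients $a_S$. Let $N_i\subseteq[n]\setminus\{i\}$ be the set of $j$ for which $x_j$ occurs in $\partial_i f$. We show that every relevant variable supplies a hitting set $N_i$, and then that these sets are small on average.

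The first step uses the observation of Nisan and Smolensky (see \cite{BdW02}) that a maxonomial survives when variables outside it are fixed. The second is the counting argument of \cite{NS94}, with the influence $\E[(\partial_if)^2]$ of a variable replaced by the influence $\E[(\partial_j\partial_if)^2]$ of a pair. The latter is a standard quantity; see for example \cite{KKLMS}.

\begin{claim}\label{claim:N}
If $x_i$ is relevant, then $N_i$ meets every maxonomial of $f$, and so $|N_i|\ge h(f)$.
\end{claim}

\begin{proof}
The function $\partial_i f$ is nonzero and depends only on the variables in $N_i$. So some $\alpha\in\{-1,1\}^{N_i}$ turns it into a constant $c\in\{-1,1\}$, which means that
\[
f_\alpha|_{x_i=1}-f_\alpha|_{x_i=-1}=2c
\]
at every point. Both terms on the left are $\pm1$, so $f_\alpha=c\,x_i$.

Suppose that a maxonomial $S$ were disjoint from $N_i$. No monomial of $f$ properly contains $S$, so $S$ would keep its nonzero coefficient $a_S$ in $f_\alpha$. This is impossible, since $|S|=d\ge2$.
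\end{proof}

Next let $j\in N_i$ and put $g=\partial_j\partial_i f$. This polynomial is nonzero and has smaller degree than $\partial_i f$, so $w(g)\ge 2w(\partial_i f)$. Since $\partial_i f$ is integer-valued, so is $2g$. Claim~\ref{claim:avg} therefore gives
\[
\E[g^2]\;\ge\;\tfrac14\Pr[g\ne0]\;\ge\;\tfrac14 w(g)\;\ge\;\tfrac12 w(\partial_i f).
\]
By Parseval's identity, $\E[g^2]=\sum_{S\supseteq\{i,j\}}a_S^2$ and $\sum_S a_S^2=1$. Using Claim~\ref{claim:N} and summing over ordered pairs $(i,j)$, we obtain
\[
h(f)\,W(f)\;\le\;\sum_{i}\sum_{j\in N_i}w(\partial_i f)
\;\le\;2\sum_{i\ne j}\ \sum_{S\supseteq\{i,j\}}a_S^2
\;=\;2\sum_S|S|\bigl(|S|-1\bigr)a_S^2
\;\le\;2d(d-1).
\]
This proves Lemma~\ref{lem:hit} and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
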